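\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tS}{\widetilde{S}}

\title{Composition factors and the number of $p'$-character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be any prime, and suppose that exactly $k$ irreducible character degrees of a finite group $G$ are prime to $p$. We prove that the ranks of the non-abelian chief factors of $G$ add up to at most $Ck$, where $C$ is an absolute constant. Linear growth is best possible for every $p$, and a similar bound holds for the principal block. We also construct blocks with only two height zero degrees whose fusion systems have arbitrarily large $p$-length. Thus the $p$-length bound of Giannelli, Rizo, Sambale and Schaeffer Fry does not extend to arbitrary blocks.

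\vspace{0.25cm}
\noindent\textit{Mathematics Subject Classification:} 20C15, 20C20, 20C33
\end{abstract}

\section{Introduction}

The character degrees of a finite group $G$ that are prime to a given prime $p$ carry a great deal of information about its normal structure. Let $\Irr_{p'}(G)$ be the set of irreducible characters of degree prime to $p$, and let $\cd_{p'}(G)$ be the set of their degrees. We write $B_0(G)$ for the principal $p$-block and $\cd_{p'}(B_0(G))$ for the set of $p'$-degrees occurring in it. If $|\cd_{p'}(G)|=1$, then $G$ has a normal $p$-complement by Thompson \cite{Tho}, and is solvable by Berkovich \cite{Ber}. Giannelli, Rizo and Schaeffer Fry \cite{GRS} proved that $G$ is solvable of $p$-length at most $2$ if $|\cd_{p'}(G)|=2$ and $p>3$. With Sambale \cite{GRSS}, they obtained the same conclusion for $G/\bO_{p'}(G)$ when $|\cd_{p'}(B_0(G))|\leq 2$ and $p>3$.

Solvability is lost as soon as there are three $p'$-degrees, or two when $p\leq 3$. So the general problem is to describe the non-solvable part of $G$ in terms of $|\cd_{p'}(G)|$. A theorem of Moret\'o and Rizo \cite{MR} implies that a chief series has fewer than $|\cd_{p'}(G)|$ non-abelian factors, but it does not restrict the simple groups involved. Our main result does this, for all primes and any number of degrees.

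For a non-abelian simple group $S$, define $\rk(S)=n$ if $S=A_n$. If $S$ is of Lie type, let $\rk(S)$ be the rank of the ambient algebraic group, and put $\rk(S)=1$ otherwise. If several descriptions of $S$ apply, we take the largest value.

\begin{thml}\label{thmA}
There is an absolute constant $C$ with the following property. Let $G$ be a finite group, let $p$ be a prime, and let $S_1^{t_1},\ldots,S_m^{t_m}$ be the non-abelian factors in a chief series of $G$, with each $S_i$ simple. Then:
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{i=1}^m\rk(S_i)\leq C\,\big(|\cd_{p'}(G)|-1\big)$.
\item[(b)] $\displaystyle\sum_{i\,:\,p\,\mid\,|S_i|}\big\lfloor \rk(S_i)/C\big\rfloor\leq |\cd_{p'}(B_0(G))|-1$.
\item[(c)] If $p>3$, then for each $i$ a Sylow $p$-subgroup of $G$ has fewer than $|\cd_{p'}(G)|^2$ orbits on the $t_i$ simple direct factors of $S_i^{t_i}$.
\end{enumerate}
\end{thml}

Parts (a) and (b) are optimal for every $p$, apart from the value of $C$, which we have not tried to optimize. Indeed, if $n=p^a$, then the $p'$-degrees of the symmetric group $\mathfrak{S}_n$ are the $\lceil n/2\rceil$ numbers $\binom{n-1}{j}$. Theorem \ref{thmA} leaves free the fields of definition of the $S_i$ and the lengths of the orbits in (c). Neither can be bounded, since $\mathrm{PGL}_2(p^f)\wr C_{p^a}$ has exactly three $p'$-degrees whenever $p^f>3$.

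The authors of \cite{GRSS} leave open whether their theorem has a version for arbitrary blocks. Such a version would have to concern the local structure of the block. The model is the conjecture of Malle and Navarro \cite{MN}, according to which a block with a single height zero degree is nilpotent. We show that two height zero degrees give no control of the $p$-length, even in solvable groups.

\begin{thml}\label{thmB}
Let $p$ be a prime and let $n\geq1$. There is a finite solvable group $G$ with a $p$-block $B$ of maximal defect such that:
\begin{enumerate}
\item[(a)] the height zero characters of $B$ have exactly two distinct degrees;
\item[(b)] $\bO_{p'}(G)$ is central, the fusion system of $B$ is that of $G/\bO_{p'}(G)$, and this group has $p$-length at least $n$.
\end{enumerate}
\end{thml}

By the uniqueness of models of constrained fusion systems \cite[Proposition C]{BCGLO}, the fusion system of $B$ is not realized by any $p$-solvable group of $p$-length less than $n$. We do not decide whether, for $p>3$, the fusion system of a block with two height zero degrees must be that of a solvable group.

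Theorem \ref{thmA} depends on the Classification of Finite Simple Groups through the next result. Theorem C of \cite{GRS} provides two characters of this kind, for $p>3$ and outside a few families.

\begin{thml}\label{thmC}
There is an absolute constant $C_0$ such that, for every non-abelian simple group $S$ and every prime $p$, there are at least $\lfloor\rk(S)/C_0\rfloor$ nontrivial characters in $\Irr_{p'}(S)$ that have pairwise distinct degrees and extend to $\Aut(S)$. If $p$ divides $|S|$, they can be chosen so that each extends to a character in $B_0(T)$ whenever $S\leq T\leq\Aut(S)$.
\end{thml}

From \cite{GRS,GRSS} we take the use of tensor induction, of semisimple characters, and of partitions obtained by adding long hooks to a small one. The lower bounds given there for alternating groups depend on the $p$-adic digits of $n$, and need not grow with $n$. To obtain linear growth uniformly in $p$, we distribute all but one of the long hooks between the first row and the first column, and let the last one vary.

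In Section \ref{sec:red} we deduce Theorem \ref{thmA} from Theorem \ref{thmC}. Sections \ref{sec:alt} and \ref{sec:lie} prove Theorem \ref{thmC} for alternating groups and for groups of Lie type. Section \ref{sec:blocks}, which is independent of the others, contains the proof of Theorem \ref{thmB}.

\section{Reduction to simple groups}\label{sec:red}

We first collect the facts on principal blocks that we need. Parts (i) and (ii) are standard (see \cite[Chapter 9]{Nav98}), and (iii) is \cite[Lemma 2.3]{GRSS}.

\begin{lemma}\label{lem:blocks}
Let $N\lhd G$.
\begin{enumerate}
\item[(i)] We have $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$. A character of $B_0(G)$ lies only over characters of $B_0(N)$, and every character of $B_0(N)$ lies under one of $B_0(G)$.
\item[(ii)] If $Q\in\mathrm{Syl}_p(N)$ and $\bC_G(Q)\leq N$, then $B_0(G)$ is the only block covering $B_0(N)$.
\item[(iii)] If $\chi,\psi\in\Irr(B_0(G))$, $p\nmid\chi(1)$ and $\chi\psi$ is irreducible, then $\chi\psi\in\Irr(B_0(G))$.
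\end{enumerate}
\end{lemma}

Let $S$ be a non-abelian simple group of order divisible by $p$. We call $\alpha\in\Irr_{p'}(S)$ \emph{admissible} if $\alpha\neq1_S$ and $\alpha$ extends to a character in $B_0(T)$ whenever $S\leq T\leq\Aut(S)$. The next two lemmas isolate arguments from \cite{GRSS}.

\begin{lemma}\label{lem:adm}
Let $S\leq\tS\lhd\Aut(S)$, with $\tS/S$ and $\Aut(S)/\tS$ abelian. Suppose that $\chi\in\Irr(B_0(\tS))$ has $p'$-degree greater than $1$, extends to $\Aut(S)$, and is irreducible on $S$. Then $\chi_S$ is admissible.
\end{lemma}

\begin{proof}
Given $T$, put $T_0=T\cap\tS$. This is normal in both $\tS$ and $T$, so $\chi_{T_0}$ lies in $B_0(T_0)$ and hence under a character of $B_0(T)$. Since $\chi_{T_0}$ extends to $T$ and $T/T_0$ is abelian, every irreducible character of $T$ over it is an extension.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $N=S^t$ be a non-abelian minimal normal subgroup of $G$, and suppose that $\alpha\in\Irr(S)$ extends to $\Aut(S)$. Then $\alpha\times\cdots\times\alpha$ extends to some $\chi\in\Irr(G/\bC_G(N))$. If $p$ divides $|S|$ and $\alpha$ is admissible, then we may take $\chi$ in $B_0(G)$.
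\end{lemma}

\begin{proof}
Regard $S$ as one of the factors of $N$, and let $\hat\alpha$ be an extension of $\alpha$ to $\bN_G(S)/\bC_G(S)$. The tensor induced character $\chi=\hat\alpha^{\otimes G}$ proves the first statement; see \cite[Lemma 5]{BCLP} or \cite[Lemma 10.4 and Corollary 10.5]{Nav18}.

If $\alpha$ is admissible, choose $\hat\alpha$ in the principal block. Let $K$ be the kernel of the action of $G$ on the factors of $N$. Then $\chi_K$ is a product of $t$ conjugates of $\hat\alpha_K$. These lie in $B_0(K)$ and have $p'$-degree, and each partial product is irreducible because its restriction to $N$ is. So $\chi_K$ lies in $B_0(K)$ by Lemma \ref{lem:blocks}(iii). A Sylow $p$-subgroup of $K$ meets every factor of $N$ nontrivially, so its centralizer lies in $K$. Now apply Lemma \ref{lem:blocks}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, assuming Theorem \ref{thmC}]
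Put $C=2C_0$. Passing to a quotient can only remove $p'$-degrees, both from the group and from its principal block. So for (a) and (b) it is enough to compare $G$ with $G/N$, where $N=S^t$ is a non-abelian minimal normal subgroup, and then add along the chief series.

Let $\psi\in\Irr_{p'}(G/N)$ have the largest possible degree. Let $\alpha_1,\ldots,\alpha_s$, with $s=\lfloor\rk(S)/C_0\rfloor$, be given by Theorem \ref{thmC}, and let $\chi_1,\ldots,\chi_s$ be the corresponding characters of Lemma \ref{lem:tensor}. By Gallagher's theorem the products $\chi_j\psi$ are irreducible. Their degrees $\alpha_j(1)^t\psi(1)$ are distinct, prime to $p$, and larger than $\psi(1)$.

There is at least one such degree even if $s=0$. Indeed, \cite[Theorem A]{MR} states that if the kernel of $\psi\in\Irr_{p'}(G)$ does not have a solvable normal $p$-complement, then $G$ has a $p'$-degree larger than $\psi(1)$. This applies because $N\leq\ker\psi$. Hence
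\[
|\cd_{p'}(G)|-|\cd_{p'}(G/N)|\geq\max\{1,s\}\geq\rk(S)/C,
\]
and (a) follows.

If $p$ divides $|S|$, choose instead $\psi$ of largest $p'$-degree in $B_0(G/N)$, and choose the $\alpha_j$ admissible. Then each $\chi_j\psi$ lies in $B_0(G)$ by Lemmas \ref{lem:tensor} and \ref{lem:blocks}(iii). So $B_0(G)$ has at least $s$ more $p'$-degrees than $B_0(G/N)$, which gives (b).

For (c), we may again assume that the chief factor is a minimal normal subgroup $N=S^t$. By \cite[Theorem B]{GRS}, some nonlinear $\alpha\in\Irr_{p'}(S)$ extends to $\Aut(S)$. Let $P\in\mathrm{Syl}_p(G)$ have $o$ orbits on the factors of $N$, and let $\Delta$ be a union of orbits. Let $\theta\in\Irr(N)$ have component $\alpha$ on the factors in $\Delta$ and trivial component on the others. Its inertia group is the setwise stabilizer $G_\Delta$, which contains $P$.

Applying Lemma \ref{lem:tensor} to each $G_\Delta$-orbit in $\Delta$ and multiplying the resulting characters, we see that $\theta$ extends to $G_\Delta$. By the Clifford correspondence, $|G:G_\Delta|\,\alpha(1)^{|\Delta|}\in\cd_{p'}(G)$. The complement of $\Delta$ has the same stabilizer, so $\alpha(1)^{t-2|\Delta|}$ is a quotient of two members of $\cd_{p'}(G)$. As $|\Delta|$ takes at least $o+1$ values, $o+1\leq|\cd_{p'}(G)|^2$.
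\end{proof}

We make two reductions for Theorem \ref{thmC}. If $p\nmid|S|$, then all degrees of $S$ are prime to $p$, and we can use the characters provided for the prime $2$. So we assume from now on that $p$ divides $|S|$. Also, the theorem is vacuous when $\rk(S)<C_0$. By the classification, it therefore suffices to treat alternating and classical groups of large rank. Here and below, \emph{large} means larger than some absolute constant.

\section{Alternating Groups}\label{sec:alt}

Let $\chi^\lambda$ be the character of $\mathfrak{S}_n$ labelled by the partition $\lambda$. It is irreducible on $A_n$ if $\lambda$ is not self-conjugate. Suppose that $\lambda$ has Durfee square of side $2$, with arm lengths $\{a_1,a_2\}$ and leg lengths $\{b_1,b_2\}$ along the diagonal. Frobenius' form of the hook length formula reads
\begin{equation}\label{eq:frob}
\chi^\lambda(1)=\frac{n!\,|a_1-a_2|\,|b_1-b_2|}{a_1!\,a_2!\,b_1!\,b_2!\,\prod_{u,v}(a_u+b_v+1)}.
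\end{equation}
Deleting $a_2$ from the arm lengths and $b_2$ from the leg lengths amounts to removing a rim hook of length $a_2+b_2+1$.

\begin{proposition}\label{prop:alt}
If $n$ is large and $p\leq n$, then $A_n$ has at least $n/200$ admissible characters of pairwise distinct degrees.
\end{proposition}

\begin{proof}
Let $L$ be the largest power of $p$ not exceeding $n$, and write $n=wL+m$ with $0\leq m<L$. Then $1\leq w<p\leq L$. Hence $wL\geq n/2$ and $L>\sqrt n$; in particular $L$ is large.

Suppose that $\lambda$ has $L$-core $(m)$. Then $\chi^\lambda$ has $p'$-degree by Macdonald's criterion (see \cite{Mac} or \cite[Lemma 3.1]{GRS}). It lies in $B_0(\mathfrak{S}_n)$, because $\lambda$ and $(n)$ have the same $p$-core. By Lemma \ref{lem:adm} with $\tS=\mathfrak{S}_n$, it is enough to find $n/200$ such partitions that are not self-conjugate and give distinct degrees greater than $1$.

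If $n=L$, take the hooks $(n-t,1^t)$ with $1\leq t<(n-1)/2$. Now let $n>L$. For integers $i,t$ with $0\leq i\leq w/10$ and $L/8\leq t\leq L/4$, put
\[
a_1=n-(i+1)L-1,\qquad b_1=iL,\qquad a_2=L-1-t,\qquad b_2=t.
\]
These numbers are non-negative, and $b_1\neq b_2$. For each $i$, discard the value of $t$, if any, for which $a_1=a_2$. Every remaining pair defines a partition $\lambda(i,t)$ of $n$. Removing an $L$-hook from it leaves the hook partition $(n-(i+1)L,1^{iL})$, so its $L$-core is $(m)$. It is not self-conjugate, since $a_2\notin\{b_1,b_2\}$. By \eqref{eq:frob} its degree is
\[
\frac{n!}{L!\,(n-L)}\cdot\frac{1}{a_1!\,b_1!}\cdot\binom{L-1}{t}\cdot R,
\qquad\text{where}\quad
R=\frac{|a_1-a_2|\,|b_1-b_2|}{(a_1+b_2+1)(a_2+b_1+1)}.
\]
We claim that these degrees increase strictly with $(i,t)$ in lexicographic order.

First fix $i$, and pass from one allowed value of $t$ to the next. The binomial coefficient is multiplied by at least $3$, and $|a_1-a_2|$ is multiplied by at least $1/2$. The other three factors in $R$ are at least $L/8$ and change by at most $2$. As $L$ is large, the degree increases.

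Next, pass from $i$ to $i+1\leq w/10$. Then $w\geq5i+6$, so $a_1\geq4b_1+4L$. The factor $1/(a_1!\,b_1!)$ is therefore multiplied by
\[
\prod_{j=1}^L\frac{a_1-L+j}{b_1+j}\geq4^L.
\]
On the other hand, we always have $n^{-2}\leq\binom{L-1}{t}R\leq2^Ln^2$. Since $L>\sqrt n$ and $n$ is large, $2^L>n^4$. So every degree with parameter $i+1$ exceeds every degree with parameter $i$, and the claim follows.

The number of partitions obtained is at least $(\lfloor w/10\rfloor+1)(L/8-2)\geq wL/100\geq n/200$.
\end{proof}

\section{Simple Groups of Lie Type}\label{sec:lie}

In this section $S$ is a simple classical group of large rank, defined over $\F_q$. Let $\tS=\bG^F$ be the corresponding group of adjoint type, so that $S=[\tS,\tS]$ and $\Aut(S)=\tS\rtimes D$. If $S$ is untwisted of type $A$ or $D$, then $D=\langle\varphi\rangle\times\langle\gamma\rangle$, where $\varphi$ is a field automorphism and $\gamma$ is the graph automorphism of order $2$. In all other cases $D$ is cyclic. Thus Lemma \ref{lem:adm} applies to $\tS$.

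\subsection{Defining Characteristic}

Let $q$ be a power of $p$, and let $(\bG^*,F^*)$ be dual to $(\bG,F)$. The group $\bG^*$ is simply connected, so its semisimple elements have connected centralizers. We use the following properties of the semisimple character $\chi_s\in\Irr(\tS)$ attached to a semisimple class of $G^*=(\bG^*)^{F^*}$; see \cite[Chapter 8]{Car} and \cite[Chapters 13 and 14]{DM}.
\begin{itemize}
\item The degree of $\chi_s$ is $|G^*:\bC_{G^*}(s)|_{p'}$.
\item If $\Gamma$ is the Gelfand--Graev character, then $\chi_s$ has multiplicity $\pm1$ in the Alvis--Curtis dual of $\Gamma$.
\item If $s$ is not conjugate to $sz$ for any $1\neq z\in\mathbf{Z}(G^*)$, then $\chi_s$ is irreducible on $S$.
\item If the class of $s$ is stable under the duals of the elements of $D$, then $\chi_s$ is $D$-invariant \cite[Corollary 2.4]{NTT}.
\end{itemize}
A Sylow $p$-subgroup $U$ of $\tS$ contains its centralizer. Hence $\tS$ has only one block of maximal defect, and each $\chi_s$ lies in $B_0(\tS)$.

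Extension results for semisimple characters are due to Sp\"ath \cite{Spa}. The case we need has a short proof, valid for all $q$.

\begin{lemma}\label{lem:ext}
If $\chi_s$ is $D$-invariant, then it extends to $\Aut(S)$.
\end{lemma}

\begin{proof}
This is clear if $D$ is cyclic. So let $S$ be untwisted, with $D=\langle\varphi\rangle\times\langle\gamma\rangle$. The obstruction to extending $\chi_s$ lies in $H^2(D,\mathbb{C}^\times)$, which has order at most $2$.

Take $U$ to be generated by the positive root subgroups, and fix a nontrivial character $\psi$ of $\F_p$. For a set $J$ of simple roots, let $\psi_J$ be the linear character of $U$ that sends $x_\beta(a)$ to $\psi(\mathrm{Tr}_{\F_q/\F_p}(a))$ for $\beta\in J$, and is trivial on all other root subgroups. Then $\varphi$ fixes $\psi_J$, and $\gamma$ sends it to $\psi_{\gamma(J)}$.

Harish-Chandra restriction takes $\Gamma$ to the Gelfand--Graev character of a Levi subgroup. The dual of $\Gamma$ is therefore $\sum_J(-1)^{|J|}(\psi_J)^{\tS}$. Writing $m_J=[(\chi_s)_U,\psi_J]$, we get $\sum_J(-1)^{|J|}m_J=\pm1$. Since $m_J=m_{\gamma(J)}$, there is a $\gamma$-stable $J$ with $m_J$ odd.

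The projective action of $D$ on a module affording $\chi_s$ preserves the $\psi_J$-eigenspace of $U$, which has dimension $m_J$. Taking determinants shows that the order of the obstruction divides $m_J$. So the obstruction is trivial.
\end{proof}

\begin{proposition}\label{prop:def}
Let $N$ be the dimension of the natural module of $\bG^*$. If $q$ is a power of $p$, then $S$ has at least $\lfloor N/10\rfloor$ admissible characters of pairwise distinct degrees.
\end{proposition}

\begin{proof}
Let $\ell=3$ if $p\neq3$, and $\ell=5$ if $p=3$. For $1\leq j\leq N/10$, choose $s_j\in\bG^*$ of order $\ell$ such that, on the natural module, each primitive $\ell$th root of unity is an eigenvalue of multiplicity $j$. The eigenvalue $1$ then has multiplicity $N-(\ell-1)j>N/2$. In a spin group we take the unique lift of order $\ell$ from the special orthogonal group.

These eigenvalues determine the class of $s_j$ in $\bG^*$. This includes type $D$, because $1$ is among them. They are stable under $p$th powers and inversion, so the class is stable under field and graph automorphisms, and under $F^*$. By the Lang--Steinberg theorem it meets $G^*$ in a single class, from which we now choose $s_j$. Then $\chi_{s_j}$ is $D$-invariant.

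Let $1\neq z\in\mathbf{Z}(G^*)$. In type $A$, the most frequent eigenvalues of $s_j$ and $s_jz$ differ. In the other types, $s_jz$ has even order. So $s_j$ and $s_jz$ are not conjugate. By Lemmas \ref{lem:ext} and \ref{lem:adm}, $\chi_{s_j}$ restricts to an admissible character of $S$.

It remains to compare degrees. Let $\mathbf{H}$ be $\bG^*$ or the centralizer of $s_j$. By the order formula, $|\mathbf{H}^{F^*}|_{p'}$ is $q^{(\dim\mathbf{H}+\operatorname{rank}\mathbf{H})/2}$ times a product of terms $1-\zeta q^{-d}$, where $\zeta$ is a root of unity and $d\geq1$. Each $d$ occurs at most five times, as one sees from the eigenspaces of $s_j$. Hence $\chi_{s_j}(1)/q^{\delta_j/2}$ lies between two positive absolute constants, where $\delta_j$ is the dimension of the class of $s_j$. In type $A$,
\[
\delta_j=N^2-(N-(\ell-1)j)^2-(\ell-1)j^2.
\]
In the other types, $\delta_j$ is half of this number plus or minus $(\ell-1)j/2$. In all cases $\delta_{j+1}-\delta_j\geq N-2$ for $j+1\leq N/10$. As $N$ is large, the degrees increase strictly with $j$.
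\end{proof}

\subsection{Non-Defining Characteristic}

Now let $p\nmid q$. We use unipotent characters, and refer to \cite[Sections 4.3 and 4.4]{GM} and \cite{Ols} for their labels and degrees.

If $S=\mathrm{PSL}_n^\epsilon(q)$, put $Q=\epsilon q$. The unipotent characters are labelled by $\beta$-sets of partitions of $n$, which we call symbols with one row. In types $B_n$, $C_n$, $D_n$ and ${}^2D_n$, put $Q=q$. Here the labels are symbols of rank $n$ with two rows $X,Y$, and the defect is odd, odd, $0$ modulo $4$, and $2$ modulo $4$, respectively. A symbol with $X=Y$ is \emph{degenerate}.

Fix an integer $u\geq n$. We write the symbol $\Lambda^*$ of the trivial character as follows. Every row contains $0,1,\ldots,u-1$, and the first row contains $u+n$. In type $D_n$ the second row also contains $u$, and in type ${}^2D_n$ the first row also contains $u$. All symbols below have as many entries as $\Lambda^*$.

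A \emph{hook} of length $h=x-y>0$ is an entry $x$ together with an integer $y\geq0$ missing from the same row. A \emph{cohook} is defined in the same way, with $y$ missing from the other row. Let $N_d(\Lambda)$ be the multiplicity of the cyclotomic polynomial $\Phi_d$ in
\[
\prod_{\text{hooks}}(T^h-1)\prod_{\text{cohooks}}(T^h+1).
\]
Let $f(\Lambda)$ be the sum of $\min\{x,x'\}$ over all unordered pairs of entries, counted with multiplicity. Put $b(\Lambda)=\lfloor(|X\triangle Y|-1)/2\rfloor$ for two rows, and $b(\Lambda)=0$ for one row. For non-degenerate $\Lambda$, the hook formula says that the unipotent character $\chi_\Lambda$ of $\tS$ has degree
\begin{equation}\label{eq:hook}
\chi_\Lambda(1)=\pm\,q^{f(\Lambda)-f(\Lambda^*)}\,2^{-b(\Lambda)}\prod_{d\geq1}\Phi_d(Q)^{N_d(\Lambda^*)-N_d(\Lambda)},
\end{equation}
and that the exponents of the $\Phi_d(Q)$ are non-negative. If $e$ is the order of $Q$ modulo $p$, then $p$ divides $\Phi_d(Q)$ exactly when $d=ep^i$ for some $i\geq0$.

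A \emph{position} is a pair $(R,x)$, where $R$ is a row and $x\geq0$. We arrange the positions on \emph{$d$-runners}. If there is one row or $d$ is odd, then $(R,x)$ lies directly above $(R,x-d)$. Otherwise it lies directly above $(R',x-d/2)$, where $R'$ is the other row.

\begin{lemma}\label{lem:runners}
\begin{enumerate}
\item[(i)] The number $N_d(\Lambda)$ is determined by the sum of the entries of $\Lambda$ and the number of entries on each $d$-runner.
\item[(ii)] Suppose that an entry $x$ is replaced by $x+L$, in either row, where $L\geq1$. Then $f$ increases by an amount that is zero if $x$ is the largest entry, and that is a strictly decreasing function of the entry $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_d\mid T^h-1$ if and only if $d\mid h$. Also $\Phi_d\mid T^h+1$ if and only if $d$ is even and $h$ is an odd multiple of $d/2$. So $N_d(\Lambda)$ counts the pairs formed by an entry and an empty position below it on the same $d$-runner. This is the sum of the levels of the entries, minus a quantity depending only on the number of entries on each runner. Part (i) follows.

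In (ii) the increase is $\sum_z\min\{L,\max\{z-x,0\}\}$, where $z$ runs over the original entries. Both assertions follow from this expression.
\end{proof}

\begin{lemma}\label{lem:unip}
Let $\Lambda$ be a non-degenerate symbol such that $\chi_\Lambda$ is nontrivial and has $p'$-degree. If $p$ is odd, suppose also that $\Lambda$ and $\Lambda^*$ have the same number of entries on each $e$-runner. Then $(\chi_\Lambda)_S$ is admissible.
\end{lemma}

\begin{proof}
If $p$ is odd, then $\Lambda$ and $\Lambda^*$ have the same core or cocore, which is degenerate only if it has rank $0$. So $\chi_\Lambda$ lies in $B_0(\tS)$ by \cite[Theorem 4.4]{CE94}. If $p=2$, then all unipotent characters of $\tS$ lie in the principal block by \cite[Theorem 21.14]{CE04}.

The character $\chi_\Lambda$ is irreducible on $S$. By \cite[Theorems 2.4 and 2.5]{Mal}, it is $D$-invariant and its restriction to $S$ extends to $\Aut(S)$. On $\tS$, such an extension differs from $\chi_\Lambda$ by a $D$-invariant linear character, and that character extends to $\tS\rtimes D$. Hence $\chi_\Lambda$ extends to $\Aut(S)$, and Lemma \ref{lem:adm} applies.
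\end{proof}

\begin{proposition}\label{prop:odd}
Suppose that $p\nmid q$, and that $p$ is odd or $S$ is linear or unitary. Then $S$ has at least $n/16-1$ admissible characters of pairwise distinct degrees.
\end{proposition}

\begin{proof}
Let $d$ be the largest integer such that $p\mid\Phi_d(Q)$ and $N_d(\Lambda^*)>0$. It exists because $p$ divides $|S|$. Let $L\in\{d,d/2\}$ be the difference between adjacent positions on a $d$-runner. A \emph{move} shifts an entry one place up its $d$-runner into an empty position, and so increases it by $L$.

In $\Lambda^*$, only the entry $u+n$ can have an empty position below it. Slide this entry down its $d$-runner as far as possible, say by $w$ places, and call the result $\Lambda_0$. We have $w\geq1$, since $N_d(\Lambda^*)>0$. We also have $n-wL\leq L$, since all other positions with value greater than $u$ are empty. Thus $n/2\leq wL\leq n$.

Let $\Lambda$ be any non-degenerate symbol obtained from $\Lambda_0$ by $w$ moves. It has the same sum of entries as $\Lambda^*$. It is reached from $\Lambda^*$ by an even number of changes of row, so it labels a unipotent character of $\tS$. Suppose that $d'=ep^i$ divides $d$. Then each $d$-runner is contained in a $d'$-runner; with two rows this uses that $d/d'$ is odd. So $\Lambda$ and $\Lambda^*$ have the same number of entries on each $d'$-runner, and $N_{d'}(\Lambda)=N_{d'}(\Lambda^*)$ by Lemma \ref{lem:runners}(i). For larger $d'=ep^i$ we have $N_{d'}(\Lambda^*)=0$. By \eqref{eq:hook}, $\chi_\Lambda$ has $p'$-degree. If it is nontrivial, then it gives an admissible character by Lemma \ref{lem:unip}.

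We now construct many such symbols. Let $(R,y)$ be an empty position of $\Lambda_0$ with $y$ as small as possible, so that $y\geq u$. For $0\leq i\leq w$, let $\Lambda_i$ be obtained from $\Lambda_0$ by $i$ moves that shift this gap $i$ places down its runner. For $i<w$, the smallest movable entry of $\Lambda_i$ is $y-(i+1)L$, and moving it into the gap gives $\Lambda_{i+1}$.

Fix $i<w$. For each value $x$ of a movable entry of $\Lambda_i$, other than the largest entry, form a symbol $\Lambda(i,x)$ as follows: move an entry $x$ once, and then move the largest entry $w-i-1$ times. By Lemma \ref{lem:runners}(ii), the numbers $f(\Lambda(i,x))$ are distinct as $x$ varies, and
\[
f(\Lambda_i)<f(\Lambda(i,x))\leq f(\Lambda_{i+1}).
\]
So they are distinct for all pairs $(i,x)$. They also exceed $f(\Lambda_0)=f(\Lambda^*)$, so none of these symbols labels the trivial character.

The largest entry in each residue class modulo $L$ is movable, so there are at least $L-1$ choices of $x$ for each $i$. If $L=1$ and $i\geq1$, there is still the choice $x=y-i-1$. The number of pairs $(i,x)$ is therefore at least $wL/2-1\geq n/4-1$.

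At most one of these symbols is degenerate. Indeed, if $i<w-1$, then the largest entry of $\Lambda(i,x)$ occurs only once. If $\Lambda(w-1,x)$ is degenerate, then the symmetric difference of the rows of $\Lambda_{w-1}$ is $\{x,x+L\}$, and this determines $x$.

Finally, $\Lambda(i,x)$ arises from $\Lambda_0$ by deleting at most three entries and inserting at most three. The rows of $\Lambda_0$ differ in at most two entries, so $0\leq b(\Lambda(i,x))\leq3$ for the non-degenerate symbols. The factors $\Phi_{d'}(Q)$ in \eqref{eq:hook} are prime to $q$. Hence $\chi_\Lambda(1)$ and $b(\Lambda)$ together determine $f(\Lambda)$, and each degree arises at most four times. This leaves at least $(n/4-2)/4\geq n/16-1$ distinct degrees.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose that $p=2$, that $q$ is odd, and that $S$ is symplectic or orthogonal. Then $S$ has at least $n/2-2$ admissible characters of pairwise distinct degrees.
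\end{proposition}

\begin{proof}
Let $L$ be the largest power of $2$ not exceeding $n$. By Lemma \ref{lem:unip}, it suffices to find $L-2$ non-degenerate symbols that give distinct odd degrees greater than $1$.

Suppose first that $n>L$ or that $S$ is of type $B_n$ or $C_n$. In the first row of $\Lambda^*$, replace $u+n$ by $u+n-L$. Then replace $x$ by $x+L$ in the same row, where $u-L<x<u$ and $x\neq u+n-2L$. There are at least $L-2$ choices of $x$, and each gives a non-degenerate symbol $\Lambda$ with $b(\Lambda)=1$.

If $d\mid L$, then both replacements keep entries on their $d$-runners, so $N_d(\Lambda)=N_d(\Lambda^*)$. The only other power $d$ of $2$ for which $N_d(\Lambda^*)$ can be positive is $d=2L$. Here $N_{2L}(\Lambda^*)\leq1$ and $\Phi_{2L}(q)\equiv2\pmod4$. By \eqref{eq:hook}, the exponent of $2$ in the integer $\chi_\Lambda(1)$ is at most $1-b(\Lambda)=0$. So the degree is odd.

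Now let $n=L$, with $S$ of type $D_n$ or ${}^2D_n$. Start from two rows equal to $\{0,\ldots,u\}$, and let $1\leq s<n$. Delete $x=u-s$ from one row and insert $x+n$, into the same row in type $D_n$ and into the other row in type ${}^2D_n$. The resulting symbol $\Lambda$ has $b(\Lambda)=0$. Its hooks and cohooks contribute
\[
(q^n\mp1)\prod_{j=1}^{s}(q^{2j}-1)\prod_{j=1}^{n-1-s}(q^{2j}-1).
\]
Hence $\chi_\Lambda(1)$ is a power of $q$ times the Gaussian binomial coefficient $\genfrac{[}{]}{0pt}{}{n-1}{s}_{q^2}$. This is congruent to $\binom{n-1}{s}$ modulo $2$, and is therefore odd, since $n$ is a power of $2$.

In both cases, Lemma \ref{lem:runners}(ii) shows that the exponents $f(\Lambda)-f(\Lambda^*)$ are positive and distinct. As $q$ is odd, the degrees are distinct and greater than $1$.
\end{proof}

Together with the reductions at the end of Section \ref{sec:red}, Propositions \ref{prop:alt}, \ref{prop:def}, \ref{prop:odd} and \ref{prop:two} prove Theorem \ref{thmC}. This also completes the proof of Theorem \ref{thmA}.

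\section{Arbitrary Blocks}\label{sec:blocks}

In this section we prove Theorem \ref{thmB}. The group $G$ is built from an iterated wreath product $H$ of large $p$-length and a module $V$. As in the familiar constructions of groups of central type, Heisenberg groups force all relevant characters of $H$ to have the same degree. Taking these groups over $\mathbb{Z}/r^2$, rather than over a field, lets us do the same for the characters that are nontrivial on $V$.

Let $r\equiv1\pmod{p^2}$ be a prime, and let
\[
X=\langle x,y,z\mid x^{r^2}=y^{r^2}=z^{r^2}=1,\ [x,y]=z,\ [x,z]=[y,z]=1\rangle.
\]
Choose $\omega\in(\mathbb{Z}/r^2)^\times$ of order $p^2$; its order modulo $r$ is also $p^2$. Let a cyclic group $\langle c\rangle$ of order $p^2$ act on $X$ by
\[
x\mapsto x^\omega,\qquad y\mapsto y^{\omega^{-1}},\qquad z\mapsto z.
\]
The quotient of $X\langle c\rangle$ by $X_0=\langle x^r,y,z\rangle$ is a Frobenius group $C_r\rtimes C_{p^2}$. Let $U$ be a faithful module for this quotient over $\F_p$, and put $A=U\rtimes X\langle c\rangle$. The group $A$ acts on the set $U$ by affine maps, with kernel $X_0$. Its Sylow $p$-subgroup $U\langle c\rangle$ is transitive.

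Choose distinct primes $r_1,\ldots,r_n\equiv1\pmod{p^2}$, and use a subscript $i$ for the objects attached to $r_i$. Let $H_0=1$ act on a one-point set $\Omega_0$. Define recursively
\[
H_i=A_i^{\Omega_{i-1}}\rtimes H_{i-1},\qquad\text{acting on }\ \Omega_i=U_i\times\Omega_{i-1},
\]
and put $H=H_n$. The corresponding iterated wreath product $P$ of the groups $U_i\langle c_i\rangle$ is a Sylow $p$-subgroup of $H$, and it is transitive on every $\Omega_i$.

Suppose that $M\lhd A_i$ is contained in $\langle x_i^{r_i},y_i,z_i\rangle$. Then $M^{\Omega_{i-1}}$ acts trivially on $\Omega_i$. It therefore centralizes all later base groups and is normal in $H$. In particular,
\[
Z=\prod_{i=1}^n\langle z_i\rangle^{\Omega_{i-1}}\qquad\text{and}\qquad Y=\prod_{i=1}^n\langle y_i,z_i\rangle^{\Omega_{i-1}}
\]
are abelian normal subgroups of $H$. Fix a faithful linear character of each $\langle z_i\rangle$, and let $\theta\in\Irr(Z)$ be the product of copies of these characters over all coordinates. Then $\theta$ is $H$-invariant. Put
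\[
a=\prod_{i=1}^n r_i^{2|\Omega_{i-1}|},\qquad\text{so that}\qquad |H:YP|=|Y:Z|=a.
\]

\begin{lemma}\label{lem:top}
There are irreducible characters of $H$ of $p'$-degree lying over $\theta$, and all of them have degree $a$.
\end{lemma}

\begin{proof}
The group $\langle x_i\rangle^{\Omega_{i-1}}$ is transitive on the characters of the $i$th factor of $Y$ that are compatible with $\theta$, and it centralizes the earlier factors. Treating $i=1,\ldots,n$ in turn, we see that $H$ is transitive on the $a$ characters of $Y$ over $\theta$.

Let $\nu$ be the one that is trivial on every copy of every $y_i$. It is fixed by $YP$, so comparing indices gives $H_\nu=YP$. The character $\nu$ extends to $YP$. Every irreducible character of $YP$ of $p'$-degree is linear, since $Y$ is an abelian normal subgroup of $p$-power index. The result follows from the Clifford correspondence.
\end{proof}

Write $\overline H=H/Z$. Let $E_i$ and $F_i$ be the images in $\overline H$ of $\langle x_i^{r_i},z_i\rangle^{\Omega_{i-1}}$ and $\langle y_i^{r_i},z_i\rangle^{\Omega_{i-1}}$. They are elementary abelian normal subgroups. Put $E=\prod_i(E_i\times F_i)$.

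\begin{lemma}\label{lem:sub}
Let $K\leq\overline H$ be normalized by $P$. If $K$ is not a $p$-group, then it contains one of the subgroups $E_i$ or $F_i$.
\end{lemma}

\begin{proof}
Some $r_i$ divides $|K|$. The group $(X_i/\langle z_i\rangle)^{\Omega_{i-1}}$ is a Sylow $r_i$-subgroup of $\overline H$. It is homocyclic of exponent $r_i^2$, so its elements of order $r_i$ lie in the normal subgroup $E_i\times F_i$. Hence $K\cap(E_i\times F_i)$ is a nontrivial $P$-invariant subgroup.

The subgroup $\langle c_i\rangle^{\Omega_{i-1}}$ of $P$ acts on the $2|\Omega_{i-1}|$ coordinate lines of $E_i\times F_i$ through pairwise distinct characters, because $\omega_i\not\equiv\omega_i^{-1}\pmod{r_i}$. So every $P$-invariant subgroup is a product of coordinate lines. Since $P$ is transitive on $\Omega_{i-1}$, a nontrivial one contains $E_i$ or $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
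Choose an irreducible $\F_pE$-module on which none of the $E_i$ and $F_i$ acts trivially, and let $V$ be the module of $\overline H$ induced from it. As the $E_i$ and $F_i$ are normal $p'$-subgroups of $\overline H$, none of them has a nontrivial fixed point on $V$ or on $\Irr(V)$. Put $G_1=V\rtimes H$, a solvable group.

The group $\bO_{p'}(G_1)$ centralizes $V$, so its image in $\overline H$ is trivial by Lemma \ref{lem:sub}. Thus $\bO_{p'}(G_1)=Z$. Let $G=G_1/\ker\theta$. Then $\bO_{p'}(G)=Z/\ker\theta$ is central. By Fong's theorem \cite[Theorem 10.20]{Nav98}, the irreducible characters over $\theta$ form a single block $B$ of $G$, of maximal defect. Its height zero characters are those of $p'$-degree.

Let $\chi$ be such a character, viewed as a character of $G_1$. If $V\leq\ker\chi$, then $\chi(1)=a$ by Lemma \ref{lem:top}, and this case occurs. Otherwise $\chi$ lies over some $1\neq\lambda\in\Irr(V)$. We may take $\lambda$ to be $P$-invariant, since $p\nmid\chi(1)$. The stabilizer of $\lambda$ in $\overline H$ contains no $E_i$ or $F_i$, so it is a $p$-group by Lemma \ref{lem:sub}. The inertia group of $\lambda\times\theta$ is therefore $(V\times Z)\rtimes P$. The irreducible characters of $p'$-degree of this group are linear, and so
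\[
\chi(1)=|H:ZP|=a^2.
\]
This case also occurs, because $P$ fixes some nontrivial $\lambda$, and $\lambda\times\theta$ then extends to $(V\times Z)\rtimes P$. This proves (a).

Let $Q$ be a $p$-subgroup of $G$. Since $G$ is solvable and $\bO_{p'}(G)$ is central, we have $\bO_{p'}(\bC_G(Q))=\bO_{p'}(G)$. By Fong's theorem again, the idempotent of $\theta$ is a block idempotent of $\bC_G(Q)$. So there is exactly one $B$-Brauer pair with first component $Q$. The fusion system of $B$ is therefore that of $G$, which is that of $G/\bO_{p'}(G)$.

Finally, let $T_i$ be the permutation group induced by $H_i$ on $\Omega_i$. Then
\[
T_i=\big(U_i\rtimes(C_{r_i}\rtimes C_{p^2})\big)\wr T_{i-1}.
\]
The normal $p$-subgroup $U_i^{\Omega_{i-1}}$ is self-centralizing in $T_i$. Modulo this subgroup, the normal $p'$-subgroup $C_{r_i}^{\Omega_{i-1}}$ is self-centralizing. Hence $\bO_{p',p}(T_i)=U_i^{\Omega_{i-1}}$, and the $p$-length of $T_i$ exceeds that of $T_{i-1}$. Since $T_n$ is a quotient of $G/\bO_{p'}(G)$, part (b) follows.
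\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} Y. Berkovich, Finite groups with small sums of degrees of some non-linear irreducible characters, \emph{J. Algebra} 171 (1995), 426--443.

\bibitem{BCLP} M. Bianchi, D. Chillag, M. L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.} 135 (2007), 671--676.

\bibitem{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver, Subgroup families controlling $p$-local finite groups, \emph{Proc. London Math. Soc.} 91 (2005), 325--354.

\bibitem{CE94} M. Cabanes and M. Enguehard, On unipotent blocks and their ordinary characters, \emph{Invent. Math.} 117 (1994), 149--164.

\bibitem{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem{Car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

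\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{GRSS} E. Giannelli, N. Rizo, B. Sambale and A. A. Schaeffer Fry, Groups with few $p'$-character degrees in the principal block, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:2004.10261.

\bibitem{GRS} E. Giannelli, N. Rizo and A. A. Schaeffer Fry, Groups with few $p'$-character degrees, \emph{J. Pure Appl. Algebra} 224 (2020); arXiv:1904.06545.

\bibitem{Mac} I. G. Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} 3 (1971), 189--192.

\bibitem{Mal} G. Malle, Extensions of unipotent characters and the inductive McKay condition, \emph{J. Algebra} 320 (2008), 2963--2980.

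\bibitem{MN} G. Malle and G. Navarro, Blocks with equal height zero degrees, \emph{Trans. Amer. Math. Soc.} 363 (2011), 6647--6669.

\bibitem{MR} A. Moret\'o and N. Rizo, Kernels of $p'$-degree irreducible characters, \emph{Mediterr. J. Math.} 19 (2022); arXiv:2105.05147.

\bibitem{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem{Nav18} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem{NTT} G. Navarro, P. H. Tiep and A. Turull, Brauer characters with cyclotomic field of values, \emph{J. Pure Appl. Algebra} 212 (2008), 628--635.

\bibitem{Ols} J. B. Olsson, Remarks on symbols, hooks and degrees of unipotent characters, \emph{J. Combin. Theory Ser. A} 42 (1986), 223--238.

\bibitem{Spa} B. Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. London Math. Soc.} 44 (2012), 426--438.

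\bibitem{Tho} J. G. Thompson, Normal $p$-complements and irreducible characters, \emph{J. Algebra} 14 (1970), 129--134.

\end{thebibliography}

\end{document}
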